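\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\PC}{\widehat{\mathcal{C}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\cv}{\mathsf{c}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\inn}[1]{#1^{\mathsf{i}}}

\title[Conservativity of two-level type theory]{Conservativity of Two-Level Type Theory\\ via a Strict Yoneda Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

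\begin{document}

\begin{abstract}
We give a simpler proof of the theorem of Annenkov, Capriotti, Kraus, and Sattler that \emph{two-level type theory} (2LTT) is conservative over \emph{homotopy type theory} (HoTT).
The proof covers both of their versions of the theorem, with the same extensions of the outer level.

The usual argument interprets 2LTT in presheaves over the syntax of HoTT, and then compares this interpretation with the Yoneda embedding, either 2-categorically or by induction over the syntax.
We show that the comparison can be dropped.
If substitutions are represented as tuples of terms, the Yoneda embedding is a strict morphism of models, and so it equals the interpretation by initiality.
We also include a short proof of their theorem on limits of Reedy fibrant diagrams.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Arguments about homotopy type theory often need a strict equality which HoTT itself does not have.
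Two-level type theory~\cite{acks} supplies one: it keeps HoTT as its \emph{inner} level and adds an \emph{outer} level with unique identity proofs.
Its use as a tool for HoTT rests on the conservativity theorem~\cite[Propositions~2.18 and~2.19]{acks}, which says that a type of HoTT that has a term in 2LTT already has one in HoTT.

There is a natural plan for a proof.
Let $\C$ and $\Syn$ be the initial models of HoTT and 2LTT, and let $F$ be the morphism from $\C$ to the inner level of $\Syn$.
Presheaves over $\C$ model 2LTT, which gives an interpretation $I \colon \Syn \to \PC$.
Suppose that $I \circ F$ is the Yoneda embedding $y$.
Then a term of $FA$ in context $F\Gamma$ is interpreted as a family of terms of $A[\sigma]$, one for each $\sigma \colon \Delta \to \Gamma$, and the member at $\sigma = \id$ is the term we want.
This leaves two questions:
\begin{enumerate}
\item \label{q:model} Why do presheaves over $\C$ form a model?
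\item \label{q:yoneda} Why is $I \circ F$ the Yoneda embedding?
\end{enumerate}
For question~\ref{q:model}, one applies the rules of $\C$ pointwise.
For question~\ref{q:yoneda}, one would like to say that an initial model has only one morphism into any other.
The obstacle is that morphisms preserve context extension on the nose, while $y$ in general preserves it only up to the bijection
\begin{equation} \label{eq:pairs}
\C(\Delta, \Gamma.A) \;\cong\; \{(\sigma, a) \mid \sigma \in \C(\Delta, \Gamma),\ a \in \Tm(\Delta, A[\sigma])\}.
\end{equation}
However, $\C$ is determined only up to isomorphism.
Our observation is that we can choose it so that~\eqref{eq:pairs} is an identity function, and that this choice removes the obstacle.
It is made by a recursion on the length of contexts, in which the type formers play no role.

\subsection{Context of this paper and related work}

The use of presheaves to prove conservativity of 2LTT is due to Capriotti~\cite{capriotti}, and the lifting of type formers to presheaves goes back to Hofmann~\cite{hofmann}.
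Annenkov, Capriotti, Kraus, and Sattler~\cite[Section~2.5.3]{acks} answer question~\ref{q:yoneda} up to isomorphism.
They define weak morphisms, explain how these preserve type formers, add 2-cells, and use a model structure on a pseudolimit to show that $\C$ is biinitial.

The most direct earlier argument that we know is by Kov\'acs~\cite[Section~4.3]{kovacs}, for a variant of 2LTT.
By induction over the syntax, he constructs a generic element of $(IF\Gamma)(\Gamma)$ for each context, together with equations that relate it to the interpretations of all substitutions, types, and terms.
He points out that this element is a list of variables and corresponds to the identity substitution.
With our choice of $\C$ it \emph{is} the identity substitution, so that it needs no construction and the equations are unit laws.
Kov\'acs goes on to show that $F$ is bijective on types and terms.
That statement is stronger than the theorem of~\cite{acks}, and we do not reprove it.

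The model of lists in Lemma~\ref{lem:literal} is the well-known contextual core (see e.g.~\cite[Section~2.3]{bks}), and substitutions have long been written as lists of terms~\cite{cartmell,hofmann}.
In a related construction, Voevodsky~\cite{voevodsky} obtains strict morphisms out of contextual categories by building comparison isomorphisms recursively.
Bocquet~\cite{bocquet} describes the Yoneda embedding as a morphism of models and a contextual isomorphism.

The two models of 2LTT that we use are those of~\cite{acks}, where the idea for the second is credited to Shulman~\cite[Appendix~A]{shulman-universes}.
We construct both below.
Our contribution is the answer to question~\ref{q:yoneda}.
The only results we import are the existence of initial models and the presheaf model of extensional type theory.

\subsection{Outline}

Section~\ref{sec:2ltt} fixes the definitions and states the theorem, which is proved in Section~\ref{sec:proof}.
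Section~\ref{sec:reedy} is independent of this proof and treats the main application in~\cite{acks}, the fibrancy of finite Reedy limits.
Section~\ref{sec:conclusions} comments on the scope of the argument.

\section{Two-level type theory} \label{sec:2ltt}

As in~\cite{acks}, the meta-theory is set theory with Grothendieck universes $\N \in M_0 \in M_1 \in \cdots$.
Models are algebraic structures.
In particular, a category has a family of hom-sets, which need not be disjoint.

\subsection{Semantics}

A \emph{category with families} (cwf)~\cite{dybjer} has a category of contexts with a terminal object $1$, a presheaf $\Ty$ of types, and a presheaf $\Tm$ of terms over the elements of $\Ty$.
Each $A \in \Ty(\Gamma)$ has an extension $\Gamma.A$ with $p \colon \Gamma.A \to \Gamma$ and $q \in \Tm(\Gamma.A, A[p])$, such that $\tau \mapsto (p\tau, q[\tau])$ is a bijection~\eqref{eq:pairs}.
We write $\langle \sigma, a \rangle$ for the inverse.
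Morphisms of cwfs preserve all this structure strictly.

A \emph{telescope} $\Theta = (A_1, \ldots, A_n)$ over $\Gamma$ is a list of types for which $\Gamma.\Theta = \Gamma.A_1.\cdots.A_n$ is defined.
A substitution $\sigma \colon \Delta \to \Gamma$ induces $\sigma^+ \colon \Delta.\Theta[\sigma] \to \Gamma.\Theta$ by iterating $\sigma \mapsto \langle \sigma p, q \rangle$.

A \emph{hierarchy} is a sequence of cwf structures $\Ty_j$ on one category, with cwf morphisms $\up \colon \Ty_j \to \Ty_{j+1}$ over the identity functor.
Thus $A$ and $\up A$ have the same extension.
Since terms correspond to sections of $p$, we may rename terms so that $\up$ is the identity on them, and we always do so.

\begin{definition}[{\cite[Section~2.2]{acks}}]
A \emph{model of Martin-L\"of type theory} is a hierarchy with:
\begin{itemize}
\item $\unit$-, $\Sigma$-, and $\Pi$-types with $\eta$-laws, as well as identity, empty, coproduct, and natural number types, all preserved by $\up$;
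\item closed types $\UU_j$ of size $j+1$ and natural bijections $\El_j \colon \Tm(\Gamma, \UU_j) \to \Ty_j(\Gamma)$.
\end{itemize}
A \emph{model of HoTT} also has terms witnessing that each $\UU_j$ is univalent.
A \emph{model of 2LTT} is a category $\mathcal{E}$ carrying:
\begin{itemize}
\item a model $\inn{\mathcal{E}}$ of HoTT, the \emph{inner level};
\item a model of Martin-L\"of type theory with uniqueness of identity proofs and function extensionality, the \emph{outer level};
\item a morphism of hierarchies $\cv$ from the inner to the outer level over the identity functor, the \emph{conversion}. It need not preserve type formers.
\end{itemize}
\end{definition}

We consider two optional axioms from~\cite[Section~2.4]{acks}:
\begin{enumerate}[label=(T\arabic*)]
\item \label{T1} $\cv$ is injective on types;
\item \label{T2} $\cv$ strictly preserves $\unit$, $\Sigma$, and $\Pi$, with their introductions and eliminations.
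\end{enumerate}
All these notions are essentially algebraic, so they have initial models.
The initial model of HoTT is countable, and we take it to lie in $M_0$.

\subsection{The shape of rules} \label{subsec:rules}

We treat the rules of HoTT uniformly.
Beyond the hierarchy, a model consists of \emph{operations} and \emph{equations}, given in an arbitrary context $\Gamma$.
An operation $\rho$ has finitely many arguments.
Each is a type, or a term of a prescribed type, in an extension $\Gamma.\Theta$ by a prescribed telescope.
The result is a type, or a term of a prescribed type, in $\Gamma$, and it is stable under substitution:
\begin{equation} \label{eq:stable}
\rho(u_1, \ldots, u_k)[\sigma] = \rho(u_1[\sigma^+], \ldots, u_k[\sigma^+]).
\end{equation}
An equation has arguments of the same kind and equates two types or terms in $\Gamma$.
The prescribed types and the sides of equations are \emph{expressions}.
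These are built from the preceding arguments and the variables of telescopes, using previously introduced operations and substitution of terms for such variables (which includes weakening).

For example, $\Pi$ takes a type $A$ in $\Gamma$ and a type $B$ in $\Gamma.A$.
The universes, $\El_j$ and its inverse, and the witnesses of univalence are operations too, and the preservation of type formers by $\up$ consists of equations.
A rule with its conclusion in an extended context is brought into this shape by taking the extra variables as term arguments.

\subsection{Conservativity}

\begin{theorem}[{\cite[Propositions~2.18 and~2.19]{acks}}] \label{thm:main}
Let $\C$ be the initial model of HoTT, and let $\Syn$ be the initial model of one of the following theories:
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{main:basic} 2LTT, with the outer level extended by any type formers that the standard presheaf model supports;
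\item \label{main:strict} 2LTT with \ref{T1} and \ref{T2}, with the outer level extended by any type formers that the modified presheaf model supports.
\end{enumerate}
Let $F \colon \C \to \inn{\Syn}$ be the unique morphism, and let $A$ be a type in a context $\Gamma$ of $\C$.
If $FA$ has a term in context $F\Gamma$, then $A$ has a term in context $\Gamma$.
\end{theorem}

The two presheaf models are described in Sections~\ref{subsec:presheaves} and~\ref{subsec:modified}.
Both support equality reflection.

\section{A strict Yoneda embedding} \label{sec:proof}

\subsection{Substitutions as tuples}

\begin{definition}
A model is \emph{literal} if every hom-set into $1$ is $\{*\}$, and $\langle \sigma, a \rangle$ is always the ordered pair $(\sigma, a)$.
\end{definition}

\begin{lemma} \label{lem:literal}
HoTT has a literal initial model.
\end{lemma}

\begin{proof}
Let $\C$ be initial.
Define a model $\D$ whose contexts are the telescopes $\Theta$ over $1$ in $\C$, with entries taken modulo the equivalence relation generated by $A \sim \up A$.
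Equivalent types have the same extension and the same terms, so $|\Theta| = 1.\Theta$ is well defined.
The substitutions, types, terms, and operations of $\D$ are those of $\C$ at the contexts $|\Theta|$.
The terminal object is the empty list, and extension appends an entry.

Then $|{-}| \colon \D \to \C$ is a morphism of models that acts as the identity on substitutions, types, and terms.
By initiality it has a section $G$.
As $G$ fixes types and preserves $1$ and extension, $G|\Theta| = \Theta$ by induction on the length of $\Theta$.
Hence $\D \cong \C$.

Now rename the substitutions of $\D$ by recursion on the length of the codomain.
A substitution into the empty list gets the name $*$, and $\langle \sigma, a \rangle$ gets the name $(s, a)$, where $s$ is the name of $\sigma$.
This is injective on each hom-set by~\eqref{eq:pairs}.
Replacing substitutions by their names gives an isomorphic model, which is literal.
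\end{proof}

From now on, $\C$ is this literal initial model.
It still lies in $M_0$.

\subsection{The presheaf model} \label{subsec:presheaves}

Let $\PC$ be the category of presheaves over $\C$ with values in some $M_j$.
We write $x\sigma$ for the restriction of $x \in P(\Gamma)$ along $\sigma \colon \Delta \to \Gamma$.

We recall the \emph{standard presheaf model}~\cite{hofmann,hofmann-streicher}.
A \emph{presheaf type} $X$ of size $j$ over $P$ is an $M_j$-valued presheaf over the category of elements of $P$.
A term of $X$ is a natural family $t(x) \in X(x)$, substitution is precomposition, and $\up$ is inclusion.
The terminal object and extensions are
\begin{equation} \label{eq:extension}
1(\Delta) = \{*\}, \qquad (P.X)(\Delta) = \{(x, a) \mid x \in P(\Delta),\ a \in X(x)\},
\end{equation}
with componentwise restriction and with the projections as $p$ and $q$.
Presheaf types of size $j$ over $P$ correspond naturally to maps $P \to W_j$, for an $M_{j+1}$-valued presheaf $W_j$.
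With the $W_j$ as universes, this is a model of Martin-L\"of type theory with equality reflection and unique identity proofs.
It is our outer level.

An \emph{inner type} of size $j$ over $P$ is a map of presheaves $A \colon P \to \Ty_j$, where $\Ty_j$ is taken in $\C$.
Its conversion is the presheaf type
\[
(\cv A)(x) = \Tm(\Gamma, A(x)) \qquad \text{for } x \in P(\Gamma).
\]
The terms and the extension of $A$ are by definition those of $\cv A$.
We let $\up$ act pointwise, so that $\cv(\up A) = \cv A$.
This defines a hierarchy $\inn{\PC}$, and $\cv$ is a morphism of hierarchies.

To define type formers pointwise, we need to evaluate under binders.
For an inner telescope $\Theta$ over $P$ and $x \in P(\Gamma)$, we define a telescope $\Theta_x$ over $\Gamma$ and an element $x^\Theta \in (P.\Theta)(\Gamma.\Theta_x)$.
If $\Theta$ is empty, so is $\Theta_x$, and $x^\Theta = x$.
Otherwise,
\[
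(\Theta, A)_x = (\Theta_x, A(x^\Theta)), \qquad x^{(\Theta, A)} = (x^\Theta p, q).
\]
Omitting the brackets of nested pairs, we thus have
\begin{equation} \label{eq:variables}
x^\Theta = (x\pi, v_1, \ldots, v_n),
\end{equation}
where $\pi \colon \Gamma.\Theta_x \to \Gamma$ is the projection and the $v_i$ are the variables of $\Theta_x$.
For an inner type or term $u$ over $P.\Theta$, put $u_x = u(x^\Theta)$.
This is a type or term of $\C$ in context $\Gamma.\Theta_x$.

\begin{lemma} \label{lem:model}
The operations
\begin{equation} \label{eq:pointwise}
\rho(u_1, \ldots, u_k)(x) = \rho\bigl((u_1)_x, \ldots, (u_k)_x\bigr)
\end{equation}
make $\inn{\PC}$ a model of HoTT, and hence $\PC$ a model of 2LTT.
\end{lemma}

\begin{proof}
We go through the rules in order.
At each stage, $(-)_x$ commutes with the formation of expressions from the operations defined so far:
\begin{itemize}
\item It sends variables to variables, by~\eqref{eq:variables}.
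\item Let $g \colon P.\Theta \to P.\Xi$ be the substitution over $P$ given by terms $t_1, \ldots, t_m$, and let $g_x$ be the one over $\Gamma$ given by the $(t_i)_x$.
Then
\[
g(x^\Theta) = (x\pi, (t_1)_x, \ldots, (t_m)_x) = x^\Xi g_x,
\]
so $(u[g])_x = u_x[g_x]$.
\item For an operation applied in context $P.\Theta$, use~\eqref{eq:pointwise} at the element $x^\Theta$, together with $(x^\Theta)^\Xi = x^{(\Theta, \Xi)}$.
\end{itemize}
Consequently, $(-)_x$ sends well-typed arguments for the next rule to well-typed arguments for that rule in $\C$.
If the rule is an equation, its sides agree at each $x$ because it holds in $\C$.
If it is an operation, the right side of~\eqref{eq:pointwise} is defined and has the required type.
Finally, for $\sigma \colon \Delta \to \Gamma$, $f \colon P' \to P$, and $x' \in P'(\Gamma)$, formula~\eqref{eq:variables} gives
\[
u_{x\sigma} = u_x[\sigma^+], \qquad (u[f^+])_{x'} = u_{f(x')}.
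\]
By the first identity and~\eqref{eq:stable}, the family~\eqref{eq:pointwise} is natural in $x$.
By the second, the new operation is stable under substitution.
\end{proof}

\subsection{Conservativity from initiality}

The Yoneda embedding $y\Gamma = \C(-, \Gamma)$ acts on a type or term $u$ by $(yu)(\sigma) = u[\sigma]$.

\begin{lemma} \label{lem:yoneda}
The Yoneda embedding $y \colon \C \to \inn{\PC}$ is a strict morphism of models of HoTT.
\end{lemma}

\begin{proof}
It commutes with substitution and $\up$ by definition.
Since $\C$ is literal, \eqref{eq:extension} shows that $y1 = 1$ and that $y(\Gamma.A)$ and $y\Gamma.yA$ have the same elements.
The cwf laws of $\C$ read
\[
(\sigma, a)\tau = (\sigma\tau, a[\tau]), \qquad p \circ (\sigma, a) = \sigma, \qquad q[(\sigma, a)] = a.
\]
They say that these two presheaves have the same restriction maps, that $yp = p$, and that $yq = q$.
For a telescope $\Theta$ over $\Gamma$ and $\sigma \in (y\Gamma)(\Delta)$, we have $\sigma^{y\Theta} = \sigma^+$, since both arise by iterating $\sigma \mapsto (\sigma p, q)$.
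So~\eqref{eq:pointwise} and~\eqref{eq:stable} give
\[
\rho(yu_1, \ldots, yu_k)(\sigma) = \rho(u_1[\sigma^+], \ldots, u_k[\sigma^+]) = \rho(u_1, \ldots, u_k)[\sigma],
\]
which means that $y$ preserves $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main:basic}]
Lemma~\ref{lem:model} and initiality of $\Syn$ give a morphism $I \colon \Syn \to \PC$.
Lemma~\ref{lem:yoneda} and initiality of $\C$ give $\inn{I} \circ F = y$.
If $t$ is a term of $FA$ over $F\Gamma$, then $It$ is therefore a term of $yA$ over $y\Gamma$, and $(It)(\id_\Gamma) \in \Tm(\Gamma, A)$.
\end{proof}

\subsection{The modified presheaf model} \label{subsec:modified}

The last proof applies to any model whose inner level is $\inn{\PC}$.
To obtain \ref{T1} and \ref{T2}, we follow~\cite[Proposition~2.16]{acks} and let an outer type carry a tag that records whether it is inner.

\begin{lemma} \label{lem:modified}
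There is a model of 2LTT with inner level $\inn{\PC}$ that satisfies \ref{T1}, \ref{T2}, and equality reflection.
\end{lemma}

\begin{proof}
Identify presheaf types with maps into $W_j$, so that $\cv$ becomes a map $\Ty_j \to W_j$.
Put $V_j = \Ty_j + W_j$ and $r = [\cv, \id] \colon V_j \to W_j$.
An outer type over $P$ is now a map $A \colon P \to V_j$, with the terms and the extension of $rA$.
We let $\up$ act on each summand.
The new conversion is composition with $\inl$.
It is injective, and it is a morphism of hierarchies since $r \circ \inl = \cv$.

The $j$-th universe is the closed presheaf type $V_j$, tagged with $\inr$.
To form an identity, empty, coproduct, or natural number type, apply $r$ to the type arguments, form the standard type, and tag it with $\inr$.
As $r \circ \inr = \id$, the standard term formers and equations apply, including equality reflection and uniqueness of identity proofs.
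The unit type is the inner one, tagged with $\inl$.

Let $Q$ be $\Sigma$ or $\Pi$, and let $A$ and $B$ be outer types over $P$ and $P.A$.
Let $P_0$ consist of those $x \in P(\Gamma)$ for which $A(x)$ has the form $\inl(A_0)$ and $B(xp, q) \in V_j(\Gamma.A_0)$ also has tag $\inl$.
Restriction does not change tags, and $(x\sigma p, q) = (xp, q)\sigma^+$.
Hence $x$ lies in $P_0$ if and only if $x\sigma$ does, and $P$ is the disjoint union of two subpresheaves $P_0$ and $P_1$.
Over $P_0$, we have $A = \inl\, A'$ and $B = \inl\, B'$ for unique inner types $A'$ and $B'$, because every $(x, a)$ is the restriction of $(xp, q)$ along $\langle \id, a \rangle$.
Define
\[
Q(A, B) =
\begin{cases}
\inl\, \inn{Q}(A', B') & \text{over } P_0, \\
\inr\, Q(rA, rB) & \text{over } P_1,
\end{cases}
\]
using the inner and the standard type former, respectively.
A term over a disjoint union is a pair of terms over the parts.
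We can thus define introduction and elimination by the same two cases, and the $\beta$- and $\eta$-laws hold on each part.
These operations commute with $\up$, which preserves tags.
They commute with substitution along $f \colon P' \to P$, since the decomposition for $A[f]$ and $B[f^+]$ is the preimage of that for $A$ and $B$.
If $A$ and $B$ are converted inner types, then $P_0 = P$, which gives \ref{T2}.
Function extensionality follows from equality reflection and the $\eta$-law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\ref{main:strict}]
Argue as for~\ref{main:basic}, with $I$ the morphism from $\Syn$ to the model of Lemma~\ref{lem:modified}.
\end{proof}

\section{Reedy fibrant diagrams} \label{sec:reedy}

The main result in the formalised part of~\cite{acks} is that finite Reedy limits are fibrant.
The proof there deletes one object of the index category at a time and turns a pushout of weights into a pullback of limits.
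We instead use Shulman's filtration by rank~\cite[Lemma~11.8]{shulman-inverse}.
The idea is therefore not new; the saving is that its fibres can be read off directly, with no weights and no change of index category.

We now work inside 2LTT, where equality means outer equality.
An outer type is \emph{(trivially) fibrant} if it is isomorphic to the conversion of a (contractible) inner type.
By the $\beta$- and $\eta$-laws, the inner unit type is isomorphic to the outer one, and inner pairing is an isomorphism $\Sigma_{\cv A}\, \cv B \cong \cv(\inn{\Sigma}_A B)$.
Inner dependent sums preserve contractibility.
So (trivially) fibrant types are closed under $\unit$ and $\Sigma$, and by induction under products over a finite outer type.

An \emph{inverse category} has a rank function $\varphi$ from its objects to $\N$ such that each arrow is an identity or strictly lowers the rank.
Let $X$ be a diagram of outer types over it.
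The \emph{matching object} at $z$ is the type of families $m_f : X_w$, indexed by the non-identity arrows $f \colon z \to w$, such that $X_g(m_f) = m_{gf}$.
The diagram is \emph{Reedy (trivially) fibrant} if, for every $z$, the map $a \mapsto (X_f(a))_f$ from $X_z$ to the matching object has (trivially) fibrant fibres.

\begin{theorem}[{\cite[Theorem~4.8]{acks}}]
A Reedy (trivially) fibrant diagram $X$ over an inverse category with finitely many objects has a (trivially) fibrant limit.
\end{theorem}

\begin{proof}
Let $L_n$ be the type of families $x_z : X_z$, for $\varphi(z) < n$, such that $X_f(x_z) = x_w$ for all $f \colon z \to w$.
Then $L_0 \cong \unit$, and $L_n \cong \lim X$ once $n$ exceeds all ranks.
Fix $x : L_n$.
For $z$ of rank $n$, let $E_z(x)$ be the type of those $a : X_z$ with $X_f(a) = x_w$ for all non-identity $f \colon z \to w$.
This is the fibre over the matching family $m_f = x_w$, so it is (trivially) fibrant.
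For all other $z$, put $E_z(x) = \unit$.
An arrow out of an object of rank $n$ is an identity or ends in rank below $n$, so an extension of $x$ to $L_{n+1}$ is exactly an element of each $E_z(x)$.
That is,
\[
L_{n+1} \;\cong\; \textstyle\sum_{x : L_n} \prod_z E_z(x),
\]
and every $L_n$ is (trivially) fibrant by induction.
\end{proof}

\section{Conclusions} \label{sec:conclusions}

Once substitutions are tuples, conservativity of 2LTT follows from the presheaf model and the uniqueness of morphisms out of an initial object.
Lemmas~\ref{lem:literal}, \ref{lem:model}, and~\ref{lem:yoneda} use the rules of HoTT only through the shape described in Section~\ref{subsec:rules}.
The proof therefore applies unchanged if HoTT and the inner level are both extended by countably many further rules of that shape, such as those for the circle or for propositional truncation.

\end{document}
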